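\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\tr}{\mathrm{tr}}
\renewcommand{\baselinestretch}{1.1}

\title{{\sc A Short Proof of the Validity of the Moving Block and Tapered Block
Bootstrap for Functional Time Series}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pilavakis, Paparoditis and Sapatinas showed that, for an $L^2$-$m$-approximable
functional time series, the moving block bootstrap and the tapered block bootstrap
consistently estimate the law and the covariance operator of the sample mean. We give
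one short proof of all these assertions. The series is approximated by an
$m$-dependent sequence taking finitely many values, for which the classical
finite-dimensional central limit theorems apply. A single variance inequality then
controls the approximation error in the sample mean and in its bootstrap version. The
proof also gives more. The block length may be $o(n)$ rather than $o(\sqrt n)$, an
additional rate condition on the dependence is not needed, and the convergence holds in
the Mallows metric and in trace norm.

\medskip
\noindent
{\em Some key words:} {\sc Functional Time Series; Mallows Metric; $m$-Dependent
Approximation; Moving Block Bootstrap; Tapered Block Bootstrap}
\end{abstract}

\section{\sc Introduction}

The mean of a weakly dependent sequence of random curves is asymptotically Gaussian. The
covariance operator of the limit involves the autocovariances at all lags, so the limit
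is hard to use directly, and it is natural to resample blocks of consecutive curves
instead. Two standard schemes are the moving block bootstrap (MBB) of K\"unsch (1989) and
Liu and Singh (1992), and the tapered block bootstrap (TBB) of Paparoditis and Politis
(2001).

For real-valued series, Radulovi\'c (1996) validated the MBB under minimal mixing
conditions, and Tewes, Politis and Nordman (2019) derived its validity in many settings
from that of subsampling. In Hilbert spaces, Politis and Romano (1994) treated the
stationary bootstrap for bounded mixing sequences. Dehling, Sharipov and Wendler (2015)
proved almost sure validity of the non-overlapping block bootstrap under near epoch
dependence and more than two moments. The MBB and the TBB were validated for
$L^2$-$m$-approximable series by Pilavakis, Paparoditis and Sapatinas (2019), cited below
as PPS. Their proof expands the bootstrap covariance into a lag-window estimator and
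boundary terms. It then uses the consistency theorem of Horv\'ath, Kokoszka and Reeder
(2013) for such estimators, a further long lemma for the trace, Lindeberg's condition for
the projections, and a five-part tightness criterion. The TBB is treated separately, in a
supplement.

The aim of this paper is to prove the main results of PPS, their Theorems 2.1 and 2.2,
without this machinery. The centred bootstrap mean is linear in the data, and its
variance is at most the average squared norm of the normalised block sums. Hence a
sequence whose normalised weighted sums are all small has a small effect on the
bootstrap, whatever the block length or the taper. We show that the series differs by
such a sequence from an $m$-dependent sequence with finitely many values, for which the
theorems are elementary. No tightness argument and no theory of lag-window estimators is
needed. The central limit theorem for the original series is obtained along the way.

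The ingredients are known. The coupling, and the way it bounds autocovariances, are from
H\"ormann and Kokoszka (2010). Horv\'ath {\em et al.} (2013) proved the ordinary central
limit theorem by reduction to $m$-dependent, finite-dimensional sequences, and
Lemma~\ref{lem:approx} below is a weighted, finitely valued version of that reduction.
For scalar series, $m$-dependent approximations of weighted sums appear in Liu and Wu
(2010). The use of the Mallows metric for the bootstrap goes back to Bickel and Freedman
(1981), and Dehling {\em et al.} (2015) used it for block resampling in Hilbert space.
Our contribution is the observation that one approximation, which does not depend on the
sample size, settles the bootstrap law and the bootstrap covariance for both schemes at
once.

Section~\ref{sec:BB} gives the assumptions, the two procedures and the theorems.
Section~\ref{sec:test} records the consequence for testing the equality of mean
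functions. The proofs are in Section~\ref{sec:proofs}.

\section{\sc Block Bootstrap Procedures for the Sample Mean}
\label{sec:BB}

\subsection{\sc Preliminaries and Assumptions}

Let $H$ be a real separable Hilbert space, for example $L^2[0,1]$. For a random element
$\xi$ of $H$, write $\Law(\xi)$ for its law and $\|\xi\|_2=(\E\|\xi\|^2)^{1/2}$. The
operator $x\otimes y=\langle x,\cdot\rangle y$ has trace norm
$\|x\otimes y\|_{\tr}=\|x\|\|y\|$. Recall that the trace norm dominates the
Hilbert--Schmidt norm.

Let $\delta_t$ and $\delta'_{t,j}$, for $t\in\Z$ and $j\ge1$, be i.i.d.\ elements of a
measurable space. For a measurable $H$-valued function $f$ and $m\geq1$, put
\[
X_t=f(\delta_t,\delta_{t-1},\ldots),\qquad
X_{t,m}=f(\delta_t,\ldots,\delta_{t-m+1},\delta'_{t,m},\delta'_{t,m+1},\ldots),\qquad
\nu_m=\|X_0-X_{0,m}\|_2 .
\]
Each $X_{t,m}$ has the law of $X_0$.

\begin{ass}[$L^2$-$m$-approximability]\label{as:X}
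$\|X_0\|_2<\infty$, $\E X_0=0$ and $\nu:=\sum_{m\ge1}\nu_m<\infty$.
\end{ass}

PPS assume in addition that $m\nu_m\to0$. Write $\overline X_n=n^{-1}\sum_{t=1}^nX_t$,
$S_n=\sqrt n\,\overline X_n$ and $C_h=\E(X_0\otimes X_h)$. For $h\ge1$, the variable
$X_{h,h}$ is centred and independent of $X_0$, so
$\|C_{\pm h}\|_{\tr}\le\|X_0\|_2\,\nu_h$. By dominated convergence,
\begin{equation}\label{eq:C}
\E(S_n\otimes S_n)=\sum_{|h|<n}\Big(1-\frac{|h|}{n}\Big)C_h\;\to\; C:=\sum_{h\in\Z}C_h
\qquad\text{in trace norm.}
\end{equation}
The limit $C$ is the long run covariance operator, denoted $2\pi\mathcal F_0$ in PPS.

The Mallows distance $W$ between two laws on $H$ with finite second moments is the
infimum of $\|\xi-\xi'\|_2$ over all pairs $(\xi,\xi')$ having these marginals. It is a
complete metric, and convergence in $W$ is equivalent to weak convergence together with
convergence of $\E\|\xi\|^2$ (Villani, 2009, Theorems 6.18 and 6.9). Writing
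$\xi\otimes\xi-\xi'\otimes\xi'=(\xi-\xi')\otimes\xi+\xi'\otimes(\xi-\xi')$ gives
\begin{equation}\label{eq:cov}
\|\E(\xi\otimes\xi)-\E(\xi'\otimes\xi')\|_{\tr}
\le W\big(\Law(\xi),\Law(\xi')\big)\,\big(\|\xi\|_2+\|\xi'\|_2\big).
\end{equation}
So convergence of centred laws in $W$ implies convergence of their covariance operators
in trace norm.

\subsection{\sc The Moving Block Bootstrap}

Let $b=b(n)$ be the block length and $N=n-b+1$. As in PPS we take $n=kb$ with $k$ an
integer; Remark~\ref{rem:div} removes this convention. Let $I_1,\ldots,I_k$ be
independent and uniform on $\{1,\ldots,N\}$, and independent of all the $\delta$'s and
$\delta'$'s. The symbols $\E^*$ and $\Law^*$ refer to the randomness of these indices
only. The MBB sample is
\[
X^*_{(i-1)b+j}=X_{I_i+j-1},\qquad 1\le i\le k,\quad 1\le j\le b .
\]
With $\overline X^*_n$ its mean, let
$S_n^*=\sqrt n\,(\overline X_n^*-\E^*\overline X_n^*)$.

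\begin{thm}\label{thm:MBB}
Let Assumption~\ref{as:X} hold, and let $b\to\infty$ and $b/n\to0$. Then, as
$n\to\infty$:
\begin{enumerate}[label=(\roman*)]
\item $W(\Law(S_n),\gamma)\to0$ and $W(\Law^*(S_n^*),\gamma)\to0$ in probability, where
$\gamma$ is the centred Gaussian law with covariance operator $C$. In particular, for
every metric $d$ that metrizes weak convergence on $H$,
\[
d\big(\Law^*(S_n^*),\Law(S_n)\big)\to0\quad\text{in probability.}
\]
\item $\|\E^*(S_n^*\otimes S_n^*)-\E(S_n\otimes S_n)\|_{\tr}\to0$ in probability. Hence
the same holds in Hilbert--Schmidt norm.
\end{enumerate}
\end{thm}

\subsection{\sc The Tapered Block Bootstrap}

\begin{ass}\label{as:w}
The taper $w:\R\to[0,1]$ vanishes outside $[0,1]$, is positive near $1/2$, is symmetric
about $1/2$, and is nondecreasing on $[0,1/2]$.
\end{ass}

For $j\in\Z$ put\footnote{In the arXiv version of PPS, the formula for
$s_b^2=\|w_b\|_2^2$ is misprinted without the square on $w_b(j)$.}
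\[
w_b(j)=w\Big(\frac{j-1/2}{b}\Big),\qquad s_b^2=\sum_{j=1}^b w_b(j)^2,\qquad
a_j=\frac{w_b(j)}{s_b}.
\]
The TBB sample is
\[
X^*_{(i-1)b+j}=\sqrt b\,a_j\,(X_{I_i+j-1}-\overline X_n),\qquad 1\le i\le k,\quad
1\le j\le b,
\]
and $S_n^*$ is defined from it as before.

\begin{thm}\label{thm:TBB}
Let Assumptions~\ref{as:X} and~\ref{as:w} hold, and let $b\to\infty$ and $b/n\to0$. Then
assertions (i) and (ii) of Theorem~\ref{thm:MBB} hold for the TBB.
\end{thm}

Theorems~\ref{thm:MBB} and~\ref{thm:TBB} contain Theorems 2.1 and 2.2 of PPS, where
$m\nu_m\to0$ and $b/\sqrt n\to0$ are also required.

\section{\sc Testing the Equality of Mean Functions}
\label{sec:test}

Consider two independent series $X_{i,t}=\mu_i+\varepsilon_{i,t}$, $1\le t\le n_i$,
$i=1,2$, with sample means $\overline X_i$, and let $M=n_1+n_2$. Suppose that each error
sequence satisfies Assumption~\ref{as:X}, with long run covariance operator $C^{(i)}$. To
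test $\mu_1=\mu_2$, PPS apply the MBB or the TBB independently to the two residual series
$X_{i,t}-\overline X_i$, with block lengths $b_i$. From each pseudo-residual they
subtract its bootstrap expectation, and they add the pooled sample mean. Let
$\overline X_1^*$ and $\overline X_2^*$ be the means of the resulting samples. Their
Theorem 3.1 holds in the following stronger form.

\begin{thm}\label{thm:test}
Suppose that $n_1/M\to\theta\in(0,1)$, $b_i\to\infty$ and $b_i/n_i\to0$, and for the TBB
that Assumption~\ref{as:w} holds. Whatever $\mu_1$ and $\mu_2$ are, the bootstrap law of
$\sqrt{n_1n_2/M}\,(\overline X_1^*-\overline X_2^*)$ converges in $W$, in probability, to
the centred Gaussian law with covariance operator $(1-\theta)C^{(1)}+\theta C^{(2)}$. If
$\mu_1=\mu_2$, the law of $\sqrt{n_1n_2/M}\,(\overline X_1-\overline X_2)$ has the same
limit.
\end{thm}

\section{\sc Appendix: Proofs}
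\label{sec:proofs}

For a sequence $Y=(Y_t)$ in $H$, define
\[
S_n(Y)=\frac1{\sqrt n}\sum_{t=1}^nY_t,\qquad
U_t(Y)=\sum_{j=1}^ba_jY_{t+j-1},\qquad
\overline U(Y)=\frac1N\sum_{t=1}^NU_t(Y),
\]
\begin{equation}\label{eq:Sstar}
S_n^*(Y)=\frac1{\sqrt k}\sum_{i=1}^k\big(U_{I_i}(Y)-\overline U(Y)\big).
\end{equation}
These maps are linear in $Y$, and $S_n^*(Y)$ does not change when a constant is added to
$Y$. Therefore the TBB statistic is $S_n^*(X)$. The MBB statistic is $S_n^*(X)$ for the
taper $w=\mathbf 1_{[0,1]}$, so the two theorems can be proved together.

We use only two properties of the weights: $\sum_ja_j^2=1$, and
\begin{equation}\label{eq:rho}
\rho_b(h):=\sum_{j\in\Z}a_ja_{j+h}\to1\qquad\text{as }b\to\infty,\text{ for each fixed }h.
\end{equation}
To see \eqref{eq:rho}, note that $w_b$ takes values in $[0,1]$ and has total variation at
most $2$. Hence
$1-\rho_b(h)=\frac12s_b^{-2}\sum_j(w_b(j+h)-w_b(j))^2\le|h|/s_b^2$. Moreover
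$s_b\to\infty$, since $w$ is bounded below by a positive constant near $1/2$.

Besides the properties of $W$ stated above, we quote two classical results.
\begin{enumerate}[label=(F\arabic*)]
\item If $(\xi_t)$ is a bounded, centred, strictly stationary, $m$-dependent sequence in
$\R^p$, then $n^{-1/2}\sum_{t=1}^n\xi_t\Rightarrow N(0,\sum_h\E(\xi_0\otimes\xi_h))$
(Hoeffding and Robbins, 1948, with the Cram\'er--Wold device).
\item If, for each $n$, the vectors $\xi_{n,1},\ldots,\xi_{n,k}$ in $\R^p$ are i.i.d.\
and centred, with $\E(\xi_{n,1}\otimes\xi_{n,1})\to\Sigma$ and
$k^{-1}\E\|\xi_{n,1}\|^4\to0$, then $k^{-1/2}\sum_i\xi_{n,i}\Rightarrow N(0,\Sigma)$
(Lyapunov's case of van der Vaart, 1998, Proposition 2.27).
\end{enumerate}
The limits may be degenerate. Here $m$-dependence of $(\xi_t)$ means that
$(\xi_s)_{s\le t}$ is independent of $(\xi_s)_{s\ge t+m}$. Call a sequence in $H$
\emph{elementary} if it is centred, strictly stationary, $m$-dependent for some $m$, and
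takes finitely many values.

\begin{lemma}\label{lem:approx}
Under Assumption~\ref{as:X}, for every $\epsilon>0$ there is an elementary sequence $Z$
such that, for all finitely supported real sequences $(c_t)$,
\[
\E\Big\|\sum_tc_t(X_t-Z_t)\Big\|^2\le\epsilon^2\sum_tc_t^2 .
\]
\end{lemma}

\noindent\textbf{\textit{Proof.}}
Since $\nu<\infty$, there are arbitrarily large $m$ with $\nu_m\le1/m$. Fix one. Simple
functions are dense in $L^2$, so there is a Borel map $q:H\to H$ with finite range and
$\|X_0-q(X_0)\|_2\le1/m$. Put
\[
Z_t=q(X_{t,m})-\E q(X_0),\qquad R_t=X_t-Z_t .
\]
Then $Z$ is elementary and $R$ is stationary. As $R_0$ is the centred version of
$X_0-q(X_{0,m})$, we have $\|R_0\|_2\le\nu_m+1/m\le2/m$.

For $h\ge m$, both $Z_h$ and $X_{h,h}$ are centred and independent of $R_0$. Thus
\[
|\E\langle R_0,R_h\rangle|=|\E\langle R_0,X_h-X_{h,h}\rangle|\le2\nu_h/m .
\]
For $|h|<m$ we use $|\E\langle R_0,R_h\rangle|\le4/m^2$. Since
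$|c_sc_t|\le(c_s^2+c_t^2)/2$,
\begin{equation}\label{eq:schur}
\E\Big\|\sum_tc_tR_t\Big\|^2\le\sum_{h\in\Z}|\E\langle R_0,R_h\rangle|\,\sum_tc_t^2
\le\frac{8+4\nu}{m}\sum_tc_t^2 .
\end{equation}
It remains to take $m\geq(8+4\nu)/\epsilon^2$. \qed

\begin{lemma}\label{lem:elem}
Let $Z$ be elementary, and let $b\to\infty$ and $b/n\to0$. There is a centred Gaussian
law $\gamma_Z$ such that $W(\Law(S_n(Z)),\gamma_Z)\to0$ and
$W(\Law^*(S_n^*(Z)),\gamma_Z)\to0$ in probability.
\end{lemma}

\noindent\textbf{\textit{Proof.}}
The values of $Z$ span a finite-dimensional space, so we may work in $\R^p$, with
$\|Z_t\|\le L$. Let $\Sigma=\sum_{|h|<m}\E(Z_0\otimes Z_h)$ and
$\gamma_Z=N(0,\Sigma)$. The first assertion follows from (F1), since
$\E\|S_n(Z)\|^2\to\tr\,\Sigma$.

Write $U_t=U_t(Z)$, and split this sum into $m$ parts according to $j$ modulo $m$. Each
part has independent centred terms. When the fourth power of its norm is expanded, a term
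has zero expectation unless its four indices form two equal pairs, and there are three
ways to pair them. So each part has fourth moment at most $3L^4(\sum_ja_j^2)^2=3L^4$, and
Minkowski's inequality gives
\begin{equation}\label{eq:four}
\E\|U_t\|^4\le3m^4L^4 .
\end{equation}

Let $\zeta_t$ stand for either $U_t$ or the matrix $U_t\otimes U_t$, with the Euclidean
norm. This sequence is stationary and $(b+m)$-dependent, so by \eqref{eq:four}
\[
\E\Big\|\frac1N\sum_{t=1}^N(\zeta_t-\E\zeta_t)\Big\|^2
\le\frac{2(b+m)}{N}\,\E\|\zeta_1\|^2\to0 .
\]
Now $\E U_t=0$, and $\E(U_t\otimes U_t)=\sum_{|h|<m}\rho_b(h)\E(Z_0\otimes Z_h)\to\Sigma$
by \eqref{eq:rho}. Hence, in probability,
\[
\E^*\big[(U_{I_1}-\overline U)\otimes(U_{I_1}-\overline U)\big]
=\frac1N\sum_{t=1}^NU_t\otimes U_t-\overline U\otimes\overline U\to\Sigma .
\]
Also $k^{-1}\E^*\|U_{I_1}-\overline U\|^4\to0$ in probability, because its expectation is
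at most $16k^{-1}\E\|U_1\|^4$ and $k\to\infty$.

Every subsequence has a further subsequence along which these two limits hold almost
surely. Along it, almost surely, $\Law^*(S_n^*(Z))\Rightarrow\gamma_Z$ by (F2), and
$\E^*\|S_n^*(Z)\|^2\to\tr\,\Sigma$. This is convergence in $W$, and the second assertion
follows. \qed

\bigskip
\noindent\textbf{\textit{Proof of Theorems~\ref{thm:MBB} and~\ref{thm:TBB}.}}
Fix $\epsilon>0$, take $Z$ from Lemma~\ref{lem:approx}, and let $R=X-Z$. The sums
$S_n(R)$ and $U_t(R)$ have coefficients whose squares add up to one. Therefore
$\E\|S_n(R)\|^2\le\epsilon^2$ and, since the summands in \eqref{eq:Sstar} are
conditionally i.i.d.\ and centred,
\[
\E\,\E^*\|S_n^*(R)\|^2
=\E\Big[\frac1N\sum_{t=1}^N\|U_t(R)\|^2-\|\overline U(R)\|^2\Big]\le\epsilon^2 .
\]
Resample $X$ and $Z$ with the same indices. By linearity we obtain, for every $n$,
\begin{equation}\label{eq:key}
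W\big(\Law(S_n(X)),\Law(S_n(Z))\big)\le\epsilon,\qquad
\E\,W^2\big(\Law^*(S_n^*(X)),\Law^*(S_n^*(Z))\big)\le\epsilon^2 .
\end{equation}

The first inequality and Lemma~\ref{lem:elem} give
$\limsup_nW(\Law(S_n(X)),\gamma_Z)\le\epsilon$. As $\epsilon$ is arbitrary, the laws
$\Law(S_n(X))$ form a Cauchy sequence. Their limit $\gamma$ satisfies
$W(\gamma,\gamma_Z)\le\epsilon$. It is thus a limit of centred Gaussian laws, and so is
centred Gaussian. Its covariance operator is $C$, by \eqref{eq:C} and \eqref{eq:cov}.

Now let $\eta>0$ and choose $\epsilon\le\eta$, so that $W(\gamma,\gamma_Z)\le\eta$. The
triangle inequality, Lemma~\ref{lem:elem}, and Markov's inequality applied to the second
bound in \eqref{eq:key} give
\[
\limsup_{n\to\infty}P\big\{W(\Law^*(S_n^*(X)),\gamma)>3\eta\big\}\le\epsilon^2/\eta^2 .
\]
Letting $\epsilon\to0$ proves that $W(\Law^*(S_n^*(X)),\gamma)\to0$ in probability.

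The assertion about $d$ follows because $d(\cdot,\gamma)$ is continuous with respect to
$W$. Finally, by \eqref{eq:cov}, $\E^*(S_n^*\otimes S_n^*)\to C$ in trace norm, in
probability. With \eqref{eq:C} this is (ii). \qed

\bigskip
\noindent\textbf{\textit{Proof of Theorem~\ref{thm:test}.}}
The residuals of series $i$ differ from the errors $\varepsilon_i=(\varepsilon_{i,t})$ by
a term that does not depend on $t$. Hence
\[
\sqrt{n_1n_2/M}\,(\overline X_1^*-\overline X_2^*)
=\sqrt{n_2/M}\;S^*_{n_1}(\varepsilon_1)-\sqrt{n_1/M}\;S^*_{n_2}(\varepsilon_2),
\]
and the two terms are conditionally independent. If $\mu_1=\mu_2$, the same identity
holds without the stars, with independent terms. For independent $\xi$ and $\xi'$, the
law of $\alpha\xi-\beta\xi'$ is a $W$-continuous function of
$(\alpha,\beta,\Law(\xi),\Law(\xi'))$, as one sees by coupling the two terms separately.
Now apply Theorem~\ref{thm:MBB} or Theorem~\ref{thm:TBB} to each series. \qed

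\begin{remark}\label{rem:div}
If $b$ does not divide $n$, one draws $k=\lceil n/b\rceil$ blocks and keeps the first $n$
pseudo-observations. The proofs above apply unchanged to \eqref{eq:Sstar} with this $k$.
The centred and scaled bootstrap mean now equals
\[
\sqrt{kb/n}\;S_n^*(X)-\sqrt{b/n}\;(U'_{I_k}-\E^*U'_{I_k}),
\]
where $U'_t$ is the part of the sum $U_t(X)$ with $j>n-(k-1)b$. The first inequality in
\eqref{eq:schur}, applied to $X$, shows that $\E\|U'_t\|^2$ is bounded. So the second
term has mean square $O(b/n)$. Since $kb/n\to1$, all three theorems remain true.
\end{remark}

\section*{\sc References}
\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=1pt \parsep=0pt}
\item Bickel, P.~J. and Freedman, D.~A. (1981). Some asymptotic theory for the bootstrap.
{\em Ann. Statist.} {\bf 9}, 1196--1217.
\item Dehling, H., Sharipov, O.~Sh. and Wendler, M. (2015). Bootstrap for dependent
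Hilbert space-valued random variables with application to von Mises statistics.
{\em J. Multivariate Anal.} {\bf 133}, 200--215.
\item Hoeffding, W. and Robbins, H. (1948). The central limit theorem for dependent
random variables. {\em Duke Math. J.} {\bf 15}, 773--780.
\item H\"ormann, S. and Kokoszka, P. (2010). Weakly dependent functional data.
{\em Ann. Statist.} {\bf 38}, 1845--1884.
\item Horv\'ath, L., Kokoszka, P. and Reeder, R. (2013). Estimation of the mean of
functional time series and a two-sample problem. {\em J. R. Stat. Soc. Ser. B} {\bf 75},
103--122.
\item K\"unsch, H.~R. (1989). The jackknife and the bootstrap for general stationary
observations. {\em Ann. Statist.} {\bf 17}, 1217--1241.
\item Liu, R.~Y. and Singh, K. (1992). Moving blocks jackknife and bootstrap capture weak
dependence. In {\em Exploring the Limits of Bootstrap}, 225--248. Wiley, New York.
\item Liu, W. and Wu, W.~B. (2010). Asymptotics of spectral density estimates.
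{\em Econometric Theory} {\bf 26}, 1218--1245.
\item Paparoditis, E. and Politis, D.~N. (2001). Tapered block bootstrap.
{\em Biometrika} {\bf 88}, 1105--1119.
\item Pilavakis, D., Paparoditis, E. and Sapatinas, T. (2019). Moving block and tapered
block bootstrap for functional time series with an application to the $K$-sample mean
problem. {\em Bernoulli} {\bf 25}, 3496--3526. Theorem numbers refer to
arXiv:1711.01070.
\item Politis, D.~N. and Romano, J.~P. (1994). Limit theorems for weakly dependent
Hilbert space valued random variables with application to the stationary bootstrap.
{\em Statist. Sinica} {\bf 4}, 461--476.
\item Radulovi\'c, D. (1996). The bootstrap of the mean for strong mixing sequences under
minimal conditions. {\em Statist. Probab. Lett.} {\bf 28}, 65--72.
\item Tewes, J., Politis, D.~N. and Nordman, D.~J. (2019). Convolved subsampling
estimation with applications to block bootstrap. {\em Ann. Statist.} {\bf 47}, 468--496.
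\item van der Vaart, A.~W. (1998). {\em Asymptotic Statistics}. Cambridge University
Press.
\item Villani, C. (2009). {\em Optimal Transport: Old and New}. Springer, Berlin.
\end{list}

\end{document}
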